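\documentclass[12pt]{amsart}
\usepackage{times}
\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Prob}{Prob}

\begin{document}

\title{Free Hausdorff Dimension and Small Balls in Unitary Orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract} We give a short proof of Jung's theorem that free
Hausdorff dimension is additive over free families of single selfadjoints
and of generating sets for finite dimensional algebras. We include the
computation of the summands and, in the finite dimensional case, the
finiteness of the entropy at the critical exponent. Both cases come from
one elementary estimate for the probability that a random conjugate of a
tuple of matrices falls in a given ball. The argument extends to
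generating sets for hyperfinite algebras. \end{abstract}

\maketitle

\section{Introduction}

Voiculescu's microstates (\cite{V2}, \cite{V3}) associate sets of
matrices to a tuple $Z$ of selfadjoints in a tracial von Neumann algebra.
The free entropy dimension $\delta_0(Z)$ measures these sets in the manner
of Minkowski dimension. In \cite{J} Jung introduced the counterparts of
Hausdorff measure and dimension, written $\mathbb H^r(Z)$ and $\mathbb
H(Z).$ The two theorems of that paper, Theorems 7.1 and 7.4, evaluate them
for free families. If $Z_1,\ldots,Z_n$ are freely independent, and either
each is a single selfadjoint or each generates a finite dimensional
algebra, then
\[ \mathbb H(Z_1\cup\cdots\cup Z_n)=\sum_{i=1}^n\mathbb H(Z_i)
=\sum_{i=1}^n\delta_0(Z_i). \]
In the second case, if $\alpha$ denotes this number, then also
$-\infty<\mathbb H^{\alpha}(Z_1\cup\cdots\cup Z_n)<\infty.$ We reprove all
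of this, including the case $n=1$ which occupies Sections 5 and 6 of
\cite{J}.

The difficulty is to measure a unitary orbit at every scale, with
constants that grow no faster than $e^{O(k^2)}$ in the matrix size $k.$
\cite{J} does this twice. For a single selfadjoint it uses the joint
eigenvalue density, Selberg's integral, and asymptotics for products of
gamma functions. For a finite dimensional algebra it identifies the orbit
with a homogeneous space and invokes the analysis in \cite{Jh}, which rests
on Szarek's metric entropy estimates \cite{Sz} and Saint Raymond's volume
computations \cite{SR}. A further lemma converts packing numbers into
Hausdorff sums. The sequels \cite{J2} and \cite{Jr} sharpen and extend the
same methods, and we know of no other proof.

We replace all of these tools by two short lemmas on the map $h\mapsto
i[h,X],$ where $X$ is any tuple of selfadjoint matrices. The principal one
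says that if this map has $d$ singular values of size at least $\eta,$ then
a Haar random conjugate of $X$ lies in a given ball of radius $t$ with
probability at most $K^{k^2}t^d.$ To prove it we multiply the Haar unitary
by the exponential of a small Gaussian matrix. This leaves its distribution
unchanged and reduces the question to the size of a Gaussian density. The
bound is in the form needed to estimate Hausdorff sums, and it multiplies
over independent conjugates. Apart from textbook facts, the computation of
$\mathbb H$ then needs only Voiculescu's asymptotic freeness theorem.

Several ideas come from earlier work. The plan of reducing microstate
spaces to orbits and putting the orbits in free position is Jung's. So is
the device of adjusting multiplicities to reach the critical exponent
(\cite[Lemma 5.3]{J}, \cite[Section 2.2]{J2}). Linearizing the exponential
on a small operator norm ball is Szarek's method \cite{Sz}. The commutator
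map was used by Shlyakhtenko \cite{Sh} to bound the non-microstates free
entropy dimension. The passage from small ball estimates to Hausdorff sums
is the classical mass distribution principle \cite{F}.

Section 2 fixes notation. Section 3 contains the two estimates for orbits,
and Section 4 selects the orbits to which they are applied. Section 5
proves the theorem and ends with an extension to other tuples.

\section{Preliminaries}

All tuples are finite and have selfadjoint entries. They lie either in
$M_k(\mathbb C),$ with normalized trace $tr_k,$ or in a von Neumann algebra
$M$ with normal tracial state $\varphi.$ Since only moments matter we may
assume that $\varphi$ is faithful. For $X=(x_1,\ldots,x_p)$ put
$|X|_2=(\sum_j tr_k(x_j^2))^{1/2}$ and $\|X\|=(\sum_j\|x_j\|^2)^{1/2},$ and
similarly in $M.$ Distances, orthogonality, and singular values refer to
$|\cdot|_2.$ $\Theta(X)$ is the set of conjugates $uXu^*$ with $u$ in the
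unitary group $U_k.$

$\Gamma_R(Z;m,k,\gamma)$ is the set of tuples in $M_k^{sa}(\mathbb C)$
whose entries have norm at most $R$ and whose moments of degree at most $m$
are within $\gamma$ of those of $Z.$ A \emph{model} for $Z$ is a sequence
of tuples $X_k$ in $M_k^{sa}(\mathbb C),$ defined for all large $k,$ which
is bounded in $\|\cdot\|$ and converges to $Z$ in moments.

For a metric space $E,$ $H^s_\epsilon(E)$ is the infimum of
$\sum_j|\theta_j|^s$ over countable covers of $E$ by nonempty sets of
diameter $|\theta_j|\leq\epsilon,$ where $0^0=1.$ Following \cite{J} set
\[ \mathbb H^r_{\epsilon,R}(Z)=\inf_{m,\gamma}\limsup_{k\to\infty}
k^{-2}\log H^{rk^2}_\epsilon(\Gamma_R(Z;m,k,\gamma)),\qquad
\mathbb H^r(Z)=\sup_{R>0}\lim_{\epsilon\to0}\mathbb H^r_{\epsilon,R}(Z). \]
If $Z$ has a model, $\mathbb H(Z)=\inf\{r>0:\mathbb H^r(Z)=-\infty\}.$ $Z$
is an \emph{$\alpha$-set} if $\mathbb H^\alpha(Z)$ is finite.

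Suppose the matrix algebra summands of the unital von Neumann algebra
generated by $Z$ are $M_{n_l}(\mathbb C),$ and that $\varphi$ restricts to
$c_l\,tr_{n_l}$ on them. Define
\[ \alpha(Z)=1-\sum_l\frac{c_l^2}{n_l^2}. \]
For a single selfadjoint with distribution $\mu$ this is
$1-\sum_x\mu(\{x\})^2.$

We use asymptotic freeness in the following form \cite[Corollary 2.14]{V}.
Suppose $Z_1,\ldots,Z_n$ are free, $X_{ik}$ is a model for $Z_i$ with
$\|X_{ik}\|\leq R,$ and $u_1,\ldots,u_n\in U_k$ are independent Haar
unitaries. Then for any $m$ and $\gamma,$ and all large $k,$
\begin{equation}\label{free}
\Prob\big((u_iX_{ik}u_i^*)_{i=1}^n\in
\Gamma_R(Z_1\cup\cdots\cup Z_n;m,k,\gamma)\big)\geq\tfrac12.
\end{equation}

To compare $\mathbb H$ with $\delta_0$ we use the packing description of
\cite{Jp}. Let $P_\epsilon(E)$ be the largest number of disjoint open
$\epsilon$ balls in $E.$ Then
\[ \delta_0(Z)=\limsup_{\epsilon\to0}\frac{\mathbb P_\epsilon(Z)}
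{|\log\epsilon|},\qquad
\mathbb P_\epsilon(Z)=\sup_{R>0}\inf_{m,\gamma}\limsup_{k\to\infty}
k^{-2}\log P_\epsilon(\Gamma_R(Z;m,k,\gamma)). \]
Doubling the radii in a maximal packing gives a cover, so $\mathbb
H^r_{4\epsilon,R}(Z)\leq\mathbb P_\epsilon(Z)+r\log4\epsilon.$ Hence, as
observed in \cite{J}, $\mathbb H(Z)\leq\delta_0(Z).$

\section{The Size of a Unitary Orbit}

In this section $X$ is a tuple in $M^{sa}_k(\mathbb C)$ with
$\|X\|\leq\rho.$ For $h\in M_k^{sa}(\mathbb C)$ define
\[ F(h)=e^{ih}Xe^{-ih},\qquad D_Xh=(i[h,x_1],\ldots,i[h,x_p]). \]
$F$ maps onto $\Theta(X)$ and the real linear map $D_X$ is its derivative
at $0.$ The rank of $D_X$ will bound the orbit from above, and its large
singular values will bound it from below.

\subsection{Upper Bound}

The orbit is a Lipschitz image of a Euclidean ball of the right dimension.
This reflects the familiar fact that shortest paths in a quotient of $U_k$
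lift to paths orthogonal to the stabilizer, and it can be checked directly.

\begin{lemma}\label{upper} For any $t>0,$ $\Theta(X)$ can be covered by at
most $(1+4\pi\rho/t)^{\rank D_X}$ closed balls of radius $t.$ \end{lemma}

\begin{proof} Given $Y\in\Theta(X),$ choose $h$ with $F(h)=Y$ and $|h|_2$
minimal. Reducing eigenvalues modulo $2\pi,$ we may assume that
$sp(h)\subset(-\pi,\pi].$ In particular $|h|_2\leq\pi.$

Suppose $a\in\ker D_X.$ The spectrum of $h$ lies in an open interval of
length $2\pi.$ The corresponding branch of the logarithm gives, for small
real $s,$ a smooth selfadjoint path $h(s)$ with $h(0)=h$ and
$e^{ih(s)}=e^{ih}e^{isa}.$ Since $a$ commutes with $X$ we have
$F(h(s))=Y,$ so $tr_k(hh'(0))=0$ by minimality. Differentiating the
exponential gives
\[ \int_0^1e^{i\tau h}h'(0)e^{i(1-\tau)h}\,d\tau=e^{ih}a. \]
Multiply by $he^{-ih}$ and take traces to get $tr_k(ha)=tr_k(hh'(0))=0.$

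Thus $\Theta(X)$ is the image under $F$ of the ball of radius $\pi$ in
$(\ker D_X)^\perp.$ By volume comparison this ball has a $t/(2\rho)$-net
with at most $(1+4\pi\rho/t)^{\rank D_X}$ points. Finally $F$ is
$2\rho$-Lipschitz, because $|e^{ih_1}-e^{ih_2}|_2\leq|h_1-h_2|_2.$
\end{proof}

\subsection{Lower Bound}

Let $g$ be the Gaussian element of $M_k^{sa}(\mathbb C)$ whose coordinates
in an orthonormal basis are independent $N(0,k^{-2})$ variables. We recall
the standard net bound for its norm. For a unit vector $\xi\in\mathbb C^k,$
$\langle g\xi,\xi\rangle$ is $N(0,k^{-1}).$ Also $\|g\|\leq2\max|\langle
g\xi,\xi\rangle|$ as $\xi$ runs over a $\frac14$-net of the sphere, which
can be taken to have at most $9^{2k}$ points. So
$\Prob(\|g\|>8)\leq2\cdot9^{2k}e^{-8k}<\frac12.$

\begin{lemma}\label{lower} For $\eta,\rho>0$ there is a $K\geq1,$ depending
on nothing else, with the following property. If $D_X$ has at least $d$
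singular values $\geq\eta$ and $u\in U_k$ is a Haar unitary, then for every
tuple $Y$ and every $t>0$
\[ \Prob(|uXu^*-Y|_2\leq t)\leq K^{k^2}t^d. \]
\end{lemma}

\begin{proof} Choose a $d$-dimensional subspace $W$ on which
$|D_Xh|_2\geq\eta|h|_2,$ and choose $b>0$ with
$2\rho(e^{2b}-1)\leq\eta/2.$ If $\|h_1\|,\|h_2\|\leq b,$ then telescoping
gives
\[ |(\ad h_1)^jX-(\ad h_2)^jX|_2\leq2j(2b)^{j-1}\rho\,|h_1-h_2|_2. \]
Since $F(h)=\sum_j(i\ad h)^jX/j!,$ summing over $j\geq2$ yields
\[ |F(h_1)-F(h_2)-D_X(h_1-h_2)|_2\leq\tfrac\eta2|h_1-h_2|_2. \]
If also $h_1-h_2\in W,$ it follows that
$|F(h_1)-F(h_2)|_2\geq\frac\eta2|h_1-h_2|_2.$ Therefore, for any $Y,$ the
set
\[ S_Y=\{a\in M_k^{sa}(\mathbb C):\|a\|\leq8,\ |F(ba/8)-Y|_2\leq t\} \]
meets each translate of $W$ in a set of diameter at most $s=32t/(\eta b).$

The $W$-component of $g$ is independent of its $W^\perp$-component and has
density at most $(k^2/2\pi)^{d/2}.$ A ball of radius $s$ in $W$ has volume
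at most
\[ \int_We^{\frac{k^2}2(1-|w|_2^2/s^2)}\,dw
=e^{k^2/2}\,(2\pi s^2/k^2)^{d/2}. \]
Conditioning on the $W^\perp$-component, we obtain $\Prob(g\in S_Y)\leq
e^{k^2/2}s^d$ for every $Y.$

Now take $u$ independent of $g.$ By invariance of Haar measure
$v=ue^{ibg/8}$ is a Haar unitary which is also independent of $g.$ Hence
\begin{align*}
\tfrac12\Prob(|vXv^*-Y|_2\leq t)
&\leq\Prob(\|g\|\leq8,\ |vXv^*-Y|_2\leq t)\\
&=\Prob(g\in S_{u^*Yu})\leq e^{k^2/2}s^d,
\end{align*}
where the last step conditions on $u.$ As $d\leq k^2,$ we can take
$K=2\sqrt e\,\max\{1,32/(\eta b)\}.$ \end{proof}

\section{Models for Single Selfadjoints and Finite Dimensional Algebras}

Throughout this section $Z=(z_1,\ldots,z_p)$ either is a single selfadjoint
or generates a finite dimensional algebra. $A$ is the unital von Neumann
algebra it generates and $\alpha=\alpha(Z).$ We first count singular values
for a suitable model. In the finite dimensional case we need at least
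$\alpha k^2$ of them with no error term, and we arrange this by rounding
the multiplicities down.

\begin{lemma}\label{model} $Z$ has a model $X_k$ such that:
\begin{itemize}
\item[(i)] $\limsup_{k\to\infty}k^{-2}\rank D_{X_k}\leq\alpha.$
\item[(ii)] For each $0<\kappa<1$ there is an $\eta>0$ such that, for all
large $k,$ $D_{X_k}$ has at least $\kappa\alpha k^2$ singular values
$\geq\eta.$
\end{itemize}
If $A$ is finite dimensional, the model can be chosen so that {\rm(ii)}
also holds for $\kappa=1.$ \end{lemma}

\begin{proof} Suppose $Z$ is a single selfadjoint with distribution $\mu.$
Let $X_k$ be diagonal with entries $\lambda_a=\inf\{x:\mu((-\infty,x])\geq
a/k\},$ $1\leq a\leq k.$ Its spectral distribution converges weakly to
$\mu,$ and the singular values of $D_{X_k}$ are the $k^2$ numbers
$|\lambda_a-\lambda_b|.$ An atom $x$ occurs at least
$\lfloor\mu(\{x\})k\rfloor$ times among the $\lambda_a,$ which gives (i).
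By weak convergence
\[ \liminf_{k\to\infty}k^{-2}\#\{(a,b):|\lambda_a-\lambda_b|>\eta\}
\geq(\mu\times\mu)\{(x,y):|x-y|>\eta\}. \]
The right side increases to $\alpha$ as $\eta\to0,$ which gives (ii).

Now suppose $A=\oplus_{l=1}^qM_{n_l}(\mathbb C)$ and $\varphi=\oplus_l
c_l\,tr_{n_l}$ on $A.$ Fix $\lambda>\|Z\|$ and put $\tilde z_j=\lambda\oplus
z_j$ in $B=\mathbb C\oplus A.$ Since $\lambda\notin sp(z_1),$ the $\tilde
z_j$ generate $B$ as a unital algebra. For large $k$ represent $B$ on
$\mathbb C^k$ with multiplicities
\[ m_l=\lfloor c_lk/n_l\rfloor-1\quad(1\leq l\leq q),\qquad
m_0=k-\sum_{l=1}^qn_lm_l, \]
where $m_0$ belongs to the summand $\mathbb C.$ Let $X_k=(x_1,\ldots,x_p)$
be the image of $(\tilde z_1,\ldots,\tilde z_p).$ As $m_0$ is bounded, this
is a model for $Z.$ The kernel of $D_{X_k}$ is the selfadjoint part of the
commutant of the image of $B.$ Writing $m_l=c_lk/n_l-f_l$ with $1\leq
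f_l<2,$ we get
\[ \rank D_{X_k}=k^2-\sum_{l=0}^qm_l^2
=\alpha k^2+2k\sum_{l=1}^q\frac{f_lc_l}{n_l}+O(1). \]
This proves (i) and shows that the rank is at least $\alpha k^2$ for large
$k.$

It remains to bound the nonzero singular values from below. We have
$D_{X_k}^*D_{X_k}h=\sum_j[x_j,[x_j,h]].$ When $B\otimes B^{op}$ acts on
$M_k(\mathbb C)$ by left and right multiplication, this is the action of
the fixed element $\sum_j(\tilde z_j\otimes1-1\otimes\tilde z_j)^2.$ So the
eigenvalues of $D_{X_k}^*D_{X_k}$ lie in the spectrum of that element, a
finite set independent of $k.$ Thus (ii) holds with $\kappa=1.$
\end{proof}

The next fact is standard (compare \cite[Lemma 4.2]{Jh}). It says that the
orbit of a model accounts for all the microstates.

\begin{lemma}\label{conj} Suppose $X_k$ is a model for $Z$ and $R,t>0.$
There are $m$ and $\gamma$ such that, for all large $k,$ every point of
$\Gamma_R(Z;m,k,\gamma)$ is within distance $t$ of $\Theta(X_k).$
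\end{lemma}

\begin{proof} Otherwise there are $k_j\to\infty$ and
$Y_j\in\Gamma_R(Z;j,k_j,1/j)$ at distance more than $t$ from
$\Theta(X_{k_j}).$ The sequences $X_{k_j}$ and $Y_j$ define unital, trace
preserving embeddings $\pi$ and $\pi'$ of $A$ into a tracial ultraproduct
of the $M_{k_j}(\mathbb C),$ which is a finite factor.

Choose a finite dimensional unital subalgebra of $A$ containing a tuple
within $t/3$ of $Z.$ We can use $A$ itself or the span of finitely many
spectral projections. Let $e^l_{ab}$ be matrix units for it. The
projections $\pi(e^l_{11})$ and $\pi'(e^l_{11})$ have equal trace, so there
is a partial isometry $v_l$ from the first to the second. The unitary
$w=\sum_{l,a}\pi'(e^l_{a1})v_l\pi(e^l_{1a})$ conjugates $\pi$ to $\pi'$ on
the subalgebra, whence $|w\pi(Z)w^*-\pi'(Z)|_2\leq2t/3.$ Lifting $w$ to a
sequence of unitaries contradicts the choice of the $Y_j.$ \end{proof}

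\section{Additivity for Free Families}

\subsection{The Main Theorem}

The two kinds of tuples can now be treated together, and they may be mixed
in one family.

\begin{theorem}\label{main} Suppose $Z_1,\ldots,Z_n$ are freely independent
and each $Z_i$ either is a single selfadjoint or generates a finite
dimensional algebra. Set $Z=Z_1\cup\cdots\cup Z_n$ and
$\alpha=\sum_i\alpha(Z_i).$ Then
\[ \mathbb H(Z)=\sum_{i=1}^n\mathbb H(Z_i)=\sum_{i=1}^n\delta_0(Z_i)
=\alpha. \]
If every $Z_i$ generates a finite dimensional algebra, then $Z$ is an
$\alpha$-set. \end{theorem}

\begin{proof} Take models $X_{ik}$ from Lemma \ref{model} and a $\rho>0$
with $\|X_{ik}\|\leq\rho$ for all $i$ and $k.$ By (\ref{free}) $Z$ also has
a model. Let $0<\epsilon<1.$

We start with the upper bound. Fix $R$ and put $t=\epsilon/(4\sqrt n).$ By
Lemmas \ref{conj} and \ref{upper} there are $m$ and $\gamma$ such that, for
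large $k,$ each $\Gamma_R(Z_i;m,k,\gamma)$ is covered by at most
$(1+4\pi\rho/t)^{\rank D_{X_{ik}}}$ balls of radius $2t.$ The product of
these spaces contains $\Gamma_R(Z;m,k,\gamma).$ By Lemma \ref{model}(i) the
latter is therefore covered by at most $(C/\epsilon)^{(\alpha+o(1))k^2}$
sets of diameter at most $\epsilon,$ where $C=1+16\pi\rho\sqrt n.$ Hence
\[ \mathbb H^r_{\epsilon,R}(Z)\leq\alpha\log(C/\epsilon)+r\log\epsilon,
\qquad\mathbb P_{2\epsilon}(Z)\leq\alpha\log(C/\epsilon). \]
The second inequality holds because the centers of disjoint open
$2\epsilon$ balls lie in different sets of the cover. Thus $\mathbb
H^\alpha(Z)\leq\alpha\log C$ and $\mathbb H(Z)\leq\delta_0(Z)\leq\alpha.$

For the lower bound fix $0<\kappa<1,$ or $\kappa=1$ if all the algebras are
finite dimensional. Choose $\eta$ so that Lemma \ref{model}(ii) holds for
every $i,$ and let $K$ be the constant of Lemma \ref{lower}. Let $\nu_k$ be
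the distribution of $(u_iX_{ik}u_i^*)_{i=1}^n,$ where the $u_i$ are
independent Haar unitaries. A set $\theta$ of diameter at most $\epsilon$
lies in a product $Q$ of $n$ closed balls of radius $|\theta|.$ Apply Lemma
\ref{lower} to each factor and let $t$ decrease to $|\theta|.$ For large
$k,$ and all such $\theta,$ this gives
\[ \nu_k(Q)\leq K^{nk^2}|\theta|^{\kappa\alpha k^2}. \]
Given $m$ and $\gamma,$ (\ref{free}) now shows that for large $k$ every
cover of $\Gamma_\rho(Z;m,k,\gamma)$ by sets $\theta_j$ of diameter at most
$\epsilon$ satisfies
\[ \tfrac12\leq\nu_k(\Gamma_\rho(Z;m,k,\gamma))
\leq K^{nk^2}\sum_j|\theta_j|^{\kappa\alpha k^2}. \]
Since $K$ does not depend on $m,$ $\gamma,$ or $\epsilon,$ we have $\mathbb
H^{\kappa\alpha}(Z)\geq-n\log K.$

Letting $\kappa$ range over $(0,1)$ gives $\mathbb H(Z)\geq\alpha,$ so
$\mathbb H(Z)=\delta_0(Z)=\alpha.$ The case $n=1$ of this equation is
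$\mathbb H(Z_i)=\delta_0(Z_i)=\alpha(Z_i).$ When all the algebras are
finite dimensional, $\kappa=1$ gives $-n\log K\leq\mathbb
H^\alpha(Z)\leq\alpha\log C.$ \end{proof}

\subsection{Other Tuples}

The lower bound used no property of the models except Lemma
\ref{model}(ii). We close by observing that for $\kappa<1$ this property is
automatic. Here, unlike above, we quote the known values of $\delta_0$ for
the upper bound.

\begin{corollary} Suppose $Z_1,\ldots,Z_n$ are freely independent and each
has a model. Then
\[ \mathbb H(Z_1\cup\cdots\cup Z_n)\geq\sum_{i=1}^n\alpha(Z_i). \]
Equality holds if each $Z_i$ generates a hyperfinite von Neumann algebra.
\end{corollary}

\begin{proof} Let $X_k$ be any model for a tuple $Z=(z_1,\ldots,z_p)$ with
von Neumann algebra $A.$ Let $\sigma$ be the distribution of
$\Delta=\sum_j(z_j\otimes1-1\otimes z_j)^2$ in $A\,\bar\otimes\,A^{op}.$
The normalized trace of the operator $h\mapsto ahb$ on $M_k(\mathbb C)$ is
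$tr_k(a)tr_k(b).$ So the eigenvalue distribution of $D_{X_k}^*D_{X_k}$
converges to $\sigma$ in moments, and hence weakly. As in Lemma
\ref{model}, (ii) follows once we show that $\sigma(\{0\})\leq1-\alpha(Z).$

Let $e$ be the kernel projection of $\Delta.$ The elements $a\in A$ with
$(a\otimes1)e=(1\otimes a)e$ form a weakly closed unital algebra containing
the $z_j.$ Thus $(v\otimes v^*)e=e$ for every unitary $v\in A.$ Suppose
$B\subset A$ is a finite dimensional unital subalgebra with block sizes
$n'_l$ and weights $c'_l.$ The Haar average of $v\otimes v^*$ over the
unitary group of $B$ is a projection dominating $e,$ so
\[ \sigma(\{0\})\leq\int|\varphi(v)|^2\,dv=\sum_l(c'_l/n'_l)^2. \]
Build $B$ from finitely many matrix summands of $A,$ the unit of the
remaining matrix summands, and a fine partition of the unit of the diffuse
part. The right side then comes arbitrarily close to $1-\alpha(Z).$ The
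lower bound argument of Theorem \ref{main} now gives the inequality.

In the hyperfinite case $\delta_0(Z_i)=\alpha(Z_i)$ by \cite{Jh}. Equality
follows because $\mathbb H\leq\delta_0$ and $\delta_0$ is subadditive
\cite{V3}. \end{proof}

For $n=1$ this recovers Corollary 6.5 of \cite{J}: if $Z$ has a model and
$\mathbb H(Z)<1,$ then $\alpha(Z)<1,$ so the von Neumann algebra generated
by $Z$ contains a minimal projection.

\end{document}
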